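\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sone}{\mathbf{S}^1}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\PSL}{PSL_2(\mathbf{Z})}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bs}{\mathbf{s}}

\title[Lodha's simple group and products of trees]{Lodha's simple group of homeomorphisms of the circle and products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lodha's theorem that a certain group $S$ of piecewise projective homeomorphisms of the circle is finitely presented and simple, has no non-trivial $C^1$ or piecewise linear action on the circle, and produces a nonamenable equivalence relation. The group acts on the step functions from the circle to the $2$-adic Bruhat--Tits tree. Finite presentability follows because any finitely many step functions lie in a finite product of trees.
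\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical finitely presented infinite simple groups of circle homeomorphisms are Thompson's group $T$ and its piecewise linear relatives. In \cite{Lodha}, Lodha found an example of a different nature. View $T$ as the group of piecewise $\PSL$ homeomorphisms of $\Sone=\R\cup\{\infty\}$ with rational breakpoints. Lodha's group $S$ is generated by $T$ and the map
\[
\bs(t)=\begin{cases}
\frac{2t}{1+t}&\text{if }0\le t\le 1,\\[2pt]
\frac{2}{3-t}&\text{if }1\le t\le 2,\\[2pt]
t&\text{otherwise.}
\end{cases}
\]
The purpose of this article is to give a simpler proof of his theorem.

\begin{thm}[Lodha]\label{main}
\leavevmode
\begin{enumerate}
\item The group $S$ is infinite, simple and finitely presented.
\item It acts faithfully on the circle by homeomorphisms, but
\begin{enumerate}
\item[(i)] all its actions on the circle by $C^1$-diffeomorphisms are trivial;
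\item[(ii)] all its actions on the circle by piecewise linear homeomorphisms are trivial.
\end{enumerate}
\item The orbit equivalence relation of its defining action is not amenable with respect to the Lebesgue measure.
\end{enumerate}
\end{thm}

The main difficulty is finite presentability, of which we know two earlier proofs. The one in \cite{Lodha} is a long rewriting argument, which rests on the analysis of standard forms for the Lodha--Moore groups \cite{LodhaMoore,LodhaF}. Lodha and Zaremsky \cite{LZ} obtain the stronger property $F_\infty$ by computing the Bieri--Neumann--Strebel--Renz invariants of those groups, starting from the contractibility of the cluster complex of \cite{LodhaF}. Farley \cite{Farley} has proved $F_\infty$ for the Lodha--Moore group and several relatives, using expansion schemes and a complete rewriting system.

Our proof uses no rewriting, and no result about the Lodha--Moore groups. The group $S$ acts on the step functions from the circle to the Bruhat--Tits tree $\Tcal$ of $PGL_2(\Q_2)$, and preserves a height function. The functions that are constant on $n$ given arcs form a copy of $\Tcal^n$. This product retracts onto a flat $\R^n$ without changing heights, and on the flat the height is the sum of the coordinates. So the question reduces to the simple connectivity of a slab in $\R^n$. The method does not, as it stands, give property $F_\infty$ or an explicit list of relations.

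Several ingredients come from earlier work. The overgroup $\Shat$ and the use of a character to reach $S$ come from \cite{LZ}. Our complex is a circular version of the $2$-skeleton of the cluster complex, whose stabilisers already involve the ternary Thompson group \cite{LodhaF}. Monod \cite{Monod} lets piecewise projective groups act on maps to a $p$-adic space, by the formula we use, in order to prove nonamenability. Passing to a slab is the method of Bestvina and Brady \cite{BB}. What we add is the description of the complex through products of trees.

We also prove the other assertions directly. In \cite{Lodha} they are deduced from the simplicity theorem of \cite{BLR}, the $C^1$ rigidity theorems of \cite{BLT,BMNR,GL} and, through \cite{LodhaMoore}, the Carri\`ere--Ghys theorem \cite{CG}. We assume none of these, and indicate below where we borrow their ideas.

\section{Preliminaries}

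Groups act on the left, and $\infty=1/0$ counts as rational. An \emph{arc} $[p,q]$ is the closed arc of $\Sone$ running in the positive direction from $p$ to $q$, where $p,q$ are distinct and rational. A \emph{partition} of an arc, or of the circle, is a decomposition into finitely many arcs with disjoint interiors.

\subsection{Piecewise projective homeomorphisms}

Let $\Gamma$ be the group of M\"obius maps given by integer matrices of determinant $2^k$, $k\ge0$. A homeomorphism is \emph{piecewise $\Gamma$} if it agrees with an element of $\Gamma$ on each arc of some partition. Let $\Shat$ be the group of piecewise $\Gamma$ homeomorphisms of $\Sone$.

The \emph{Farey arcs} are the arcs $\gamma[0,\infty]$ with $\gamma\in\PSL$, and $\gamma$ is determined by the arc. Recall that $\gamma[0,\infty]$ splits into two Farey arcs at the mediant $\gamma(1)$. Repeated splitting produces every Farey arc inside it, and makes each of its rational points an endpoint. Hence every arc has a partition into arbitrarily short Farey arcs.

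Let $y\in\Shat$ equal $2t$ on $[0,\infty]$ and $t$ on $[\infty,0]$. For a Farey arc $I=\gamma[0,\infty]$ put $y_I=\gamma y\gamma^{-1}$. Taking $\gamma(t)=t/(1+t)$ and $\gamma(t)=1+t/(1+t)$, one finds
\[
\bs=y_{[0,1]}\,y_{[1,2]}^{-1}.
\]

We shall quote the following classical results. The Higman--Thompson group $F_{n,r}$ consists of the pairs of finite $n$-ary forests with $r$ roots and equally many leaves, modulo simultaneous splitting of corresponding leaves.

\begin{thm}[\cite{CFP,Imbert}, {\cite[\S4]{Brown87}}]\label{thompson}
The group $T$ is infinite, simple and finitely presented. Its elements supported in a given Farey arc form a nonabelian group. The groups $F_{n,r}$ are finitely generated.
\end{thm}

\begin{thm}[{\cite[Theorem 4]{Brown84}}]\label{brown}
Suppose that a group acts on a simply connected $2$-complex, permuting the cells in finitely many orbits. If vertex stabilisers are finitely presented and edge stabilisers are finitely generated, then the group is finitely presented.
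\end{thm}

\subsection{The Bruhat--Tits tree}

We recall some facts from \cite[II.1]{Serre}. The homothety classes of $\Z_2$-lattices in $\Q_2^2$ are the vertices of a trivalent tree $\Tcal$, on which $\Gamma$ acts. The ends of $\Tcal$ are equivariantly identified with $\Q_2\cup\{\infty\}$, so each rational point of the circle is also an end of $\Tcal$. If $u,v$ are coprime integers, the ray from $o=[\Z_2^2]$ to $u/v$ first visits the class of $\Z_2(u,v)+2\Z_2^2$.

The stabiliser of $o$ in $\Gamma$ is $\PSL$, which permutes the neighbours of $o$ transitively. The map $t\mapsto2t$ sends $o$ to its neighbour $o'=[2\Z_2\times\Z_2]$. Hence $\Gamma$ is transitive on vertices and on oriented edges. Put $e_0=(o,o')$.

An oriented edge $e$ gives each rational $q$ a \emph{colour}: $c_e(q)=0$ if $e$ points towards the end $q$, and $c_e(q)=1$ otherwise. We have $c_{\gamma e}(\gamma q)=c_e(q)$ for $\gamma\in\Gamma$, and $c_{e_0}(q)$ is the parity of the numerator of $q$.

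Let $z$ be a vertex or an oriented edge. An arc $I$ is a \emph{$z$-block} if $(z,I)$ is a $\Gamma$-translate of one of
\[
(o,[0,\infty]),\qquad(e_0,[0,\infty]),\qquad(e_0,[\infty,0]).
\]
Each of these pairs has trivial stabiliser. The endpoints have colours $0,1$ in the second and $1,0$ in the third.

\begin{lem}\label{blocks}
Let $n=2$ if $z$ is a vertex, and $n=3$ if $z$ is an oriented edge. Every arc has a partition into $z$-blocks. Every $z$-block splits into $n$ smaller ones, in such a way that repeated splitting produces every $z$-block inside it and makes each of its rational points an endpoint.
\end{lem}

\begin{proof}
We may assume that $z$ is $o$ or $e_0$. The $o$-blocks are the Farey arcs, which settles the first case.

The $e_0$-blocks are Farey arcs whose endpoints differ in colour. Conversely, such a Farey arc is $\gamma[0,\infty]$ or $\gamma[\infty,0]$, where $\gamma\in\PSL$ and $\gamma(0)$ has colour $0$. The rays from $o$ to $0$ and to $\gamma(0)$ both begin with $e_0$, so $\gamma e_0=e_0$ and the arc is an $e_0$-block.

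The endpoints of a Farey arc cannot both have even numerator, and the colour of the mediant is the sum of their colours modulo $2$. So a Farey arc that is not a block has colours $1,1$, and splits into two blocks. A block splits into a block and an arc with colours $1,1$, hence into three blocks. The lemma now follows from the corresponding facts about Farey arcs.
\end{proof}

\subsection{Step functions}

A \emph{step function} on an arc, or on the circle, is a function on its irrational points that is constant on each arc of some partition. Our step functions take values in the vertices or the oriented edges of $\Tcal$. A piecewise $\Gamma$ homeomorphism $g$ transports them by the rule
\[
(gf)(g(t))=g_t\,f(t),
\]
where $g_t\in\Gamma$ agrees with $g$ near $t$. The constant function $o$ is sent to the constant function $o$ exactly when $g$ is piecewise $\PSL$.

A \emph{vertex pattern} is a vertex-valued step function on an arc. An \emph{edge pattern} is an edge-valued step function on an arc such that, for each interior rational $q$, the values immediately to the left and right of $q$ give $q$ the same colour. Thus an edge pattern colours all rational points of its arc, and transport preserves colours. Its \emph{type} is the ordered pair of colours of the endpoints. We regard all vertex patterns as having a fifth type.

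\begin{lem}\label{patterns}
If two patterns have the same type, then some piecewise $\Gamma$ homeomorphism between their arcs carries one to the other. The piecewise $\Gamma$ homeomorphisms that carry a pattern to itself form a finitely generated group.
\end{lem}

\begin{proof}
A \emph{tiling} of a pattern is a partition of its arc into \emph{tiles}, each a $z$-block on which the pattern is constantly $z$. Tilings exist by Lemma \ref{blocks}. Splitting a tile adds one tile for a vertex pattern and two for an edge pattern. In the latter case the colours of the division points alternate, so the type determines the parity of the number of tiles. Hence two patterns of the same type have tilings of equal size. Corresponding tiles, together with the values on them, are related by unique elements of $\Gamma$. These elements fit together into the required homeomorphism.

Now fix a pattern and a tiling with $r$ tiles. By Lemma \ref{blocks}, the tilings that refine it correspond to $n$-ary forests with $r$ roots. Two of these of equal size determine a symmetry of the pattern as above, which is unchanged if corresponding tiles are split. This defines a homomorphism from $F_{n,r}$ to the group of symmetries. To see that it is onto, let $g$ be a symmetry. Choose a tiling whose division points include those of the fixed tiling, their preimages under $g$, and the breakpoints of $g$. This tiling and its image both refine the fixed one, and the pair determines $g$.
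\end{proof}

\section{A geometric model for the group $S$}

In this section we prove the following.

\begin{thm}\label{fp}
The group $S$ is finitely presented.
\end{thm}

\subsection{The height function}

Let $I=[p,q]$ be an arc, and let $\ell_I$ be the line in $\Tcal$ joining the ends $p$ and $q$. Let $\pi_I:\Tcal\to\ell_I\cong\R$ be the nearest point projection. Here $\ell_I$ is identified isometrically with $\R$ so that the coordinate increases towards $p$ and $\pi_I(o)=0$. For every oriented edge $e=(v,v')$,
\begin{equation}\label{increment}
\pi_I(v')-\pi_I(v)=c_e(q)-c_e(p).
\end{equation}
It follows that $\pi_I=\pi_{I_1}+\pi_{I_2}$ whenever $I_1,I_2$ partition $I$, and that $\pi_{\gamma I}\circ\gamma-\pi_I$ is constant for each $\gamma\in\Gamma$.

Let $V$ be the set of vertex-valued step functions on $\Sone$, and let $\bo\in V$ be the constant function $o$. The group $\Shat$ acts on $V$, and the stabiliser of $\bo$ is $T$. If $f\in V$ takes the values $v_1,\dots,v_n$ on the arcs $I_1,\dots,I_n$ of a partition, its \emph{height} is
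\[
h(f)=\pi_{I_1}(v_1)+\dots+\pi_{I_n}(v_n)\in\Z.
\]
By the first consequence of \eqref{increment}, this does not depend on the partition. By the second, applied on a partition adapted to $f,f'\in V$ and $g\in\Shat$, we have $h(gf)-h(f)=h(gf')-h(f')$. So there is a homomorphism $\psi:\Shat\to\Z$ with
\[
h(gf)=h(f)+\psi(g).
\]
Clearly $\psi(T)=0$. Also $\psi(y)=\pi_{[0,\infty]}(o')=1$, so $\psi(\bs)=0$ and $S\le\ker\psi$.

\subsection{The complex}

We define a $2$-complex $X$ with vertex set $V$. Join $f$ to $f'$ by an edge if there is an arc $I$, the \emph{support} of the edge, such that $f=f'$ outside $I$ and $t\mapsto(f(t),f'(t))$ is an edge pattern on $I$. This condition is symmetric in $f$ and $f'$. If the pattern has type $(i,j)$, then summing \eqref{increment} over its steps gives
\begin{equation}\label{edgeheight}
h(f')-h(f)=j-i\in\{-1,0,1\}.
\end{equation}

A \emph{corner} is a pair of edges $(f,f_1)$, $(f,f_2)$ whose supports $I_1,I_2$ have disjoint interiors. Let $f_{12}$ equal $f_1$ on $I_1$, $f_2$ on $I_2$, and $f$ elsewhere. Fill the cycle $f,f_1,f_{12},f_2$ with a square. If $f$ and $f_{12}$ are joined by an edge, also fill the cycle $f,f_1,f_{12}$ with a triangle. Each cycle is filled only once. The group $\Shat$ acts on $X$.

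\begin{lem}\label{orbits}
The group $\Shat$ is transitive on vertices and on oriented edges of each type, and has finitely many orbits of $2$-cells. Edge stabilisers are finitely generated.
\end{lem}

\begin{proof}
We apply Lemma \ref{patterns} on each arc of a suitable partition and glue the resulting maps. A vertex is a pair of vertex patterns on complementary arcs. An oriented edge is an edge pattern on its support together with a vertex pattern on the complementary arc. A corner consists of two edge patterns and vertex patterns on the at most two remaining arcs. So the orbit of a corner is determined by its two types and by which endpoints the supports share, and there are finitely many orbits of $2$-cells.

The stabiliser of an oriented edge is the product of the symmetry groups of its two patterns, so it is finitely generated. It has index at most $2$ in the stabiliser of the unoriented edge.
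\end{proof}

Let $P=\{I_1,\dots,I_n\}$ be a partition of the circle. Identify the functions that are constant on each $I_i$ with the vertices of the cube complex $\Tcal^n$. Constant edge-valued functions are edge patterns, so this makes \emph{the $2$-skeleton of $\Tcal^n$ a subcomplex of $X$}. Any finitely many vertices of $X$ lie in one such subcomplex. In particular, $X$ is connected.

\subsection{Generators}

Farey arcs $I,J$ are \emph{consecutive} if they partition an arc, with $I$ first.

\begin{lem}\label{conjugate}
If $I,J$ are consecutive Farey arcs, then $y_Iy_J^{-1}$ is conjugate to $\bs$ by an element of $T$.
\end{lem}

\begin{proof}
Map $[0,1]$ to $I$ and $[1,2]$ to $J$ by elements of $\PSL$. Extend over the remaining arc by Lemma \ref{patterns}, applied to the constant patterns $o$.
\end{proof}

\begin{prop}\label{kernel}
$S=\ker\psi$.
\end{prop}

\begin{proof}
First we show that $\Shat=\langle T,y\rangle$. By changing one tile at a time, any edge of $X$ can be replaced by a path of edges of types $(0,1)$ and $(1,0)$. The edges $(\bo,y\bo)$ and $(\bo,y^{-1}\bo)$ have these two types. By Lemma \ref{orbits}, every edge of these types starting at $\bo$ therefore ends in $Ty^{\pm1}\bo$. Since $X$ is connected, $\langle T,y\rangle$ is transitive on $V$. It contains the stabiliser of $\bo$, so it equals $\Shat$.

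Next let $\varepsilon=\pm1$. Any two Farey arcs $I,J$ are the ends of a chain of consecutive ones, obtained by following the circle from $I$ to $J$ in short steps. Since $y$-elements on consecutive arcs commute, Lemma \ref{conjugate} and telescoping give $y_I^{\varepsilon}y_J^{-\varepsilon}\in S$. Each $g\in T\cup\{\bs\}$ agrees with an element of $\PSL$ on some Farey arc $I$. Then $gy_Ig^{-1}=y_{gI}$, and
\[
y^{\varepsilon}gy^{-\varepsilon}=(y^{\varepsilon}y_{gI}^{-\varepsilon})\,g\,(y_I^{\varepsilon}y^{-\varepsilon})\in S.
\]
So $y$ normalises $S$, and $\Shat=S\langle y\rangle$. As $\psi(S)=0$ and $\psi(y)=1$, we are done.
\end{proof}

\subsection{Simple connectivity and finite presentability}

Let $Y\subset X$ consist of the cells whose vertices all satisfy $|h|\le1$. It is invariant under $S$. For a partition $P=\{I_1,\dots,I_n\}$ of the circle, let $Y_P$ be the union of the cubes of $\Tcal^n$ whose vertices all satisfy $|h|\le1$. The $2$-skeleton of $Y_P$ lies in $Y$.

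\begin{lem}\label{slab}
$Y_P$ is simply connected.
\end{lem}

\begin{proof}
Let $\pi=\pi_{I_1}\times\dots\times\pi_{I_n}:\Tcal^n\to\R^n$. Let $W$ be the union of the cubes, of all dimensions, of the standard cubulation of $\R^n$ on which $|x_1+\dots+x_n|\le1$. The map $\pi$ sends each open cube onto an open cube, and $h$ is the sum of the coordinates of $\pi$. So $Y_P=\pi^{-1}(W)$. Sliding the $i$th coordinate along the geodesic to $\ell_{I_i}$, for each $i$, does not change $\pi$. It therefore gives a deformation retraction of $Y_P$ onto a copy of $W$.

Write $+i$ and $-i$ for unit steps in the $i$th direction. An edge path in $W$ between vertices of height $0$ is a sequence of double steps $(+i,-j)$ or $(-j,+i)$, and any two such vertices are joined by one. Thus $W$ is connected. For $i\ne j$ the two double steps are homotopic across a square of $W$, and for $i=j$ both are trivial. Denote their common class by $u_{ij}$. Cancelling the middle steps of $(+i,-j,+j,-k)$ and of $(-k,+j,-j,+i)$ gives
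\[
u_{ij}u_{jk}=u_{ik}=u_{jk}u_{ij},
\]
starting from any vertex of height $0$. (These are the relations of Dicks and Leary \cite{DL}.) Hence $u_{1j}=u_{j1}^{-1}$, every loop is a word in $u_{21},\dots,u_{n1}$, and these letters commute. In a loop each of them has exponent sum zero, so the loop is null-homotopic.
\end{proof}

\begin{prop}\label{simplyconnected}
$Y$ is simply connected.
\end{prop}

\begin{proof}
Any two vertices of $Y$ lie in a common $Y_P$, so $Y$ is connected. Given an edge loop in $Y$, choose $P$ so that all its vertices are constant on the arcs of $P$. The support of each of its edges is then a union of arcs of $P$.

Suppose that the support of an edge $(f,f')$ of the loop contains more than one arc of $P$. Cut the support in two at a division point of $P$. Let $f_1,f_2$ be obtained from $f$ by changing it to $f'$ on just one of the two parts. Both $f,f_1,f'$ and $f,f_2,f'$ bound triangles in $X$, and
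\[
h(f_1)+h(f_2)=h(f)+h(f').
\]
If $f_1\notin Y$, then \eqref{edgeheight} forces $h(f_1)=\pm2$ and $h(f)=h(f')=\pm1$, with the same sign, so $h(f_2)=0$. Thus one of the two triangles lies in $Y$. Push the edge across it.

After finitely many such moves, every support is a single arc of $P$. The loop then lies in $Y_P$, and by Lemma \ref{slab} it contracts in the $2$-skeleton of $Y_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fp}]
By Proposition \ref{kernel}, an element of $\Shat$ lies in $S$ as soon as it sends some cell to a cell with the same minimal height. Hence each $\Shat$-orbit of cells meets $Y$ in at most three $S$-orbits, and cell stabilisers in $S$ and in $\Shat$ coincide. By Lemma \ref{orbits}, $S$ acts on $Y$ with finitely many orbits of cells, vertex stabilisers isomorphic to $T$, and finitely generated edge stabilisers. Proposition \ref{simplyconnected} and Theorems \ref{thompson} and \ref{brown} complete the proof.
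\end{proof}

\section{Simplicity of $S$}

The following proof begins with the usual double commutator argument, as in \cite{Epstein}.

\begin{prop}\label{simple}
The group $S$ is infinite and simple.
\end{prop}

\begin{proof}
It is infinite because it contains $T$. Let $N$ be a normal subgroup containing some $g\ne1$. Choose a Farey arc $I$ disjoint from $gI$, and noncommuting $u,v\in T$ supported in $I$. The element $gu^{-1}g^{-1}$ is supported in $gI$, so it commutes with $u$ and $v$. Hence $[u,v]=[ugu^{-1}g^{-1},v]\in N$. Since $T$ is simple, $T\le N$.

Let $I_1,\dots,I_n$ be a partition of the circle into $n\ge3$ Farey arcs, in cyclic order. Then
\[
(y_{I_1}y_{I_2}^{-1})(y_{I_2}y_{I_3}^{-1})\cdots(y_{I_n}y_{I_1}^{-1})=1.
\]
By Lemma \ref{conjugate}, each factor equals $\bs$ modulo $N$, so $\bs^n\in N$. Taking $n=3$ and $n=4$ gives $\bs\in N$. Thus $N=S$.
\end{proof}

\section{$C^1$ and piecewise linear actions on the circle}

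The defining action of $S$ is faithful, so part (2) of Theorem \ref{main} amounts to the following.

\begin{prop}\label{noactions}
Every action of $S$ on the circle by $C^1$-diffeomorphisms, or by piecewise linear homeomorphisms, is trivial.
\end{prop}

Let $L$ be the stabiliser of $\infty$ in $\Shat$, viewed as a group of homeomorphisms of $\R$. It contains
\[
a(t)=2t,\qquad b^r(t)=t+r\ \ (r\in\Z[\tfrac12]),\qquad a_+=y,\qquad a_-=ay^{-1}.
\]
Here $a_+$ and $a_-$ are supported on the two half-lines, $a=a_+a_-$, and $aba^{-1}=b^2$ for $b=b^1$.

Let $\phi:\R\to(0,2)$ send the two half-lines to $(0,1]$ and $[1,2)$ by elements of $\PSL$. For $g\in L$, let $\bar g\in L$ be $\phi g\phi^{-1}$ extended by the identity. As in \cite{Lodha}, we correct the height on a spare arc. The map
\[
g\longmapsto\bar g\,y_{[2,3]}^{-\psi(\bar g)}
\]
is an injective homomorphism from $L$ to $\ker\psi=S$.

Since $S$ is infinite and simple, a non-trivial action of $S$ on the circle is faithful and preserves orientation. It therefore suffices to rule out such actions of $L$. Suppose then that $L$ acts faithfully on $M=\R/\Z$, preserving orientation.

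The elements $b$ and $\bar b$ are conjugate in $L$ to their squares, so they have rotation number zero on $M$. Hence they have fixed points, and all their periodic points are fixed (see \cite{Ghys}). In particular $b$ and $b^2$ have the same fixed set. So $a$ permutes the components of the complement of this set, which we call \emph{$b$-intervals}.

We need one lemma on $C^1$ actions. Its first step goes back to \cite{CC,GL}, and its second is a version of the hyperbolicity argument of \cite{BMNR}.

\begin{lem}\label{hyperbolic}
Suppose that the action is $C^1$, and let $U$ be a $b$-interval. Then some power $A=a^m$, $m\ge1$, preserves $U$ and fixes a point $x\in U$ with $A'(x)>1$. Moreover, $r\mapsto x_r=b^r(x)$ is a strictly monotone map from $\Z[\frac12]$ to $U$ with dense image.
\end{lem}

\begin{proof}
{\bf Step 1.} Suppose that the intervals $U_n=a^{-n}U$, $n\ge0$, are all distinct, so that $|U_n|\to0$. Fix $z\in U$, and let $D_n\subset U_n$ be the interval between $a^{-n}z$ and $ba^{-n}z$. Then $aD_{n+1}=D_n\cup bD_n$. Since $bU_n=U_n$ and $b'$ is uniformly continuous, $|bD_n|/|D_n|\to1$. Since $\log a'$ is uniformly continuous,
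\[
\frac{|D_{n+1}|}{|U_{n+1}|}=(1+o(1))\frac{|aD_{n+1}|}{|aU_{n+1}|}=(2+o(1))\frac{|D_n|}{|U_n|}.
\]
This is impossible, as these ratios are at most $1$. So some $A=a^m$ preserves $U$.

{\bf Step 2.} Put $N=2^m$. In a topological coordinate on $U$ in which $b$ is the unit translation, $A(t+1)=A(t)+N$. So $A$ has a fixed point $x\in U$. Each $b^r$ has the form $A^{-n}b^kA^n$, so it preserves $U$. If $r>0$, some positive power of $b^r$ is a positive power of $b$, so $b^r$ moves the points of $U$ in the same direction as $b$. Thus $r\mapsto x_r$ is strictly monotone, $Ax_r=x_{Nr}$, and $x_r$ tends to an endpoint $q$ of $U$ as $r\to+\infty$.

Differentiating $AbA^{-1}=b^N$ at $q$ gives $b'(q)=1$. So the maps $b^{-j}A$, $0\le j<N$, have the same derivative at $q$. Choose $\lambda>0$ and an integer $R\ge0$ such that their derivatives all lie in $[\lambda,\frac32\lambda]$ on the interval $J\subset U$ between $x_R$ and $q$.

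For $0\le k<N^n$, let $J_k$ be the interval between $x_{R+k/N^n}$ and $x_{R+(k+1)/N^n}$. Write $k$ with $n$ digits in base $N$, and apply $b^{-j}A$ for each digit $j$, from left to right. This carries $J_k$ onto the interval between $x_{N^nR}$ and $x_{N^nR+1}$, and all intermediate images lie in $J$. Hence the lengths of any two of the $N^n$ intervals $J_k$ differ by a factor of at most $(3/2)^n$. Their total length is at most $1$, so
\[
|J_k|\le(3/2)^nN^{-n}\le(3/4)^n.
\]
The points $x_r$ are therefore dense between $x_R$ and $x_{R+1}$, and so in all of $U$. Applying $b^{-R}$ to $J_0$ shows that the distance from $x$ to $A^{-n}x_1$ is $O((3/4)^n)$. The ratio of successive distances tends to $1/A'(x)$, so $A'(x)\ge4/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{noactions}]
Suppose that the action of $L$ is piecewise linear. There is at least one $b$-interval and there are only finitely many, so some $a^m$ with $m\ge1$ preserves one. At an endpoint of this interval, $b$ has inner slope $\lambda\ne1$. But $a^mba^{-m}=b^{2^m}$ gives $\lambda=\lambda^{2^m}$, a contradiction.

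Suppose that the action is $C^1$. Following \cite{BLT}, we use the factorisation $a=a_+a_-$ and this observation: \emph{a hyperbolic fixed point of a diffeomorphism $d$ is periodic for every diffeomorphism commuting with $d$}. Indeed, the fixed points of $d$ with a given derivative other than $1$ form a closed discrete set, which is finite and is preserved by the centraliser of $d$.

Let $U$ be a $b$-interval, and take $A=a^m$ and $x$ from Lemma \ref{hyperbolic}. By the observation, after replacing $m$ by a multiple we may assume that $a_+^m$ and $a_-^m$ fix $x$. One of them has derivative greater than $1$ at $x$. Say it is $d=a_+^m$. The other case is the same with the two half-lines exchanged.

Let $\mathcal H$ be the set of conjugates of $\bar b$ in $L$ that, as maps of $\R$, are the identity on $[-\varepsilon,\infty)$ for some $\varepsilon>0$. Each $g\in\mathcal H$ commutes with $b^rdb^{-r}$ for all $r$ near $0$, and $x_r$ is a hyperbolic fixed point of $b^rdb^{-r}$. So these $x_r$ are periodic for $g$, hence fixed. By density, $g$ is the identity near $x$.

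Choose a neighbourhood $O\subset U$ of $x$ on which $d^{-n}$ converges to $x$. Each $g\in\mathcal H$ commutes with $d$ and is the identity near $x$, so it is the identity on $O$. Since $\mathcal H$ is invariant under conjugation by $A$, each $g\in\mathcal H$ is the identity on $\bigcup_nA^nO=U$. Now $b^{-3}\bar bb^3\in\mathcal H$ and $bU=U$, so $\bar b$ is the identity on $U$.

This holds for every $b$-interval, so $b$ and $\bar b$ commute. But as maps of $\R$, the elements $\bar b$ and $b\bar bb^{-1}$ move the different sets $(0,2)$ and $(1,3)$. This is a contradiction.
\end{proof}

\section{Nonamenable equivalence relations}

Let $E$ be the orbit equivalence relation of $S$ on $\Sone$. Let $\mu$ be normalised arc length on the projective line, which has the same null sets as the Lebesgue measure. By \cite{CFW} (see also \cite{KM}), $E$ is amenable if and only if, off a null set, it is an increasing union of Borel equivalence relations $E_n$ with finite classes. As in \cite{CG}, the obstruction is a free product whose generators distort the measure by a bounded amount. Here the generators can be written down.

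\begin{prop}\label{nonamenable}
The relation $E$ is not amenable.
\end{prop}

\begin{proof}
For $r\in\Z[\frac12]\cap[0,1)$ let
\[
\iota_r(t)=r-\frac1{t-r}.
\]
These are involutions in $\Gamma$, so they lie in $\ker\psi=S$. They belong to a compact subset of $PSL_2(\R)$, so there is a $C$ with $\mu(\iota_rA)\le C\mu(A)$ for all $r$ and all Borel sets $A$.

Put $B_r=\{t\in\Q:|t-r|_2<1\}$. For $r'\ne r$ we have $|r-r'|_2>1$, and so $\iota_r(B_{r'})\subset B_r$. Also $\iota_r(\infty)\in B_r$. Therefore a nonempty word in the $\iota_r$ with no two equal adjacent letters moves $\infty$, and so has at most two fixed points.

Suppose that $E=\bigcup_nE_n$ as above. Discard an $S$-invariant null set containing the exceptional set and these countably many fixed points. On what remains, the points $\iota_rt$ are distinct for each $t$, and the edges $\{t,\iota_rt\}$ form a forest. The edges lying in $E_n$ form a subforest with finite components. Orient each of them towards the least real number in its component. Then every point has at most one outgoing edge.

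Let $A_{r,n}$ be the Borel set of those $t$ whose outgoing edge leads to $\iota_rt$. For fixed $n$ these sets are disjoint, and
\[
\{t:(t,\iota_rt)\in E_n\}=A_{r,n}\cup\iota_rA_{r,n}.
\]
The measure of the left side tends to $1$, so $\liminf_n\mu(A_{r,n})\ge1/(1+C)$ for every $r$. Taking more than $1+C$ values of $r$ contradicts disjointness.
\end{proof}

Theorem \ref{fp} and Propositions \ref{simple}, \ref{noactions} and \ref{nonamenable} together prove Theorem \ref{main}.

\section{Open questions}

Proposition \ref{simplyconnected} uses only the $2$-skeleta of the products $\Tcal^n$.

\begin{question}
Can the higher-dimensional cubes be used to give an equally short proof of the theorem of \cite{LZ} that $S$ has type $F_\infty$?
\end{question}

The arithmetic of the prime $2$ enters the proof of Theorem \ref{fp} through Lemma \ref{blocks}. Related groups for the prime $3$ are treated in \cite{Farley}.

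\begin{question}
For which primes $p$ is the analogue of $\Shat$, defined by integer matrices whose determinant is a power of $p$, finitely presented?
\end{question}

\begin{thebibliography}{99}

\bibitem{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470.

\bibitem{BLT} C. Bonatti, Y. Lodha and M. Triestino, \emph{Hyperbolicity as an obstruction to smoothability for one-dimensional actions}, Geom. Topol. 23 (2019), 1841--1876.

\bibitem{BMNR} C. Bonatti, I. Monteverde, A. Navas and C. Rivas, \emph{Rigidity for $C^1$ actions on the interval arising from hyperbolicity I: solvable groups}, Math. Z. 286 (2017), 919--949.

\bibitem{Brown84} K. S. Brown, \emph{Presentations for groups acting on simply-connected complexes}, J. Pure Appl. Algebra 32 (1984), 1--10.

\bibitem{Brown87} K. S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra 44 (1987), 45--75.

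\bibitem{BLR} J. Burillo, Y. Lodha and L. Reeves, \emph{Commutators in groups of piecewise projective homeomorphisms}, Adv. Math. 332 (2018), 34--56.

\bibitem{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. 42 (1996), 215--256.

\bibitem{CC} J. Cantwell and L. Conlon, \emph{An interesting class of $C^1$ foliations}, Topology Appl. 126 (2002), 281--297.

\bibitem{CG} Y. Carri\`ere and \'E. Ghys, \emph{Relations d'\'equivalence moyennables sur les groupes de Lie}, C. R. Acad. Sci. Paris S\'er. I 300 (1985), 677--680.

\bibitem{CFW} A. Connes, J. Feldman and B. Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems 1 (1981), 431--450.

\bibitem{DL} W. Dicks and I. J. Leary, \emph{Presentations for subgroups of Artin groups}, Proc. Amer. Math. Soc. 127 (1999), 343--348.

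\bibitem{Epstein} D. B. A. Epstein, \emph{The simplicity of certain groups of homeomorphisms}, Compositio Math. 22 (1970), 165--173.

\bibitem{Farley} D. S. Farley, \emph{Finiteness properties of some groups of piecewise projective homeomorphisms}, arXiv:2204.03278.

\bibitem{Ghys} \'E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. 47 (2001), 329--407.

\bibitem{GL} N. Guelman and I. Liousse, \emph{$C^1$-actions of Baumslag--Solitar groups on $S^1$}, Algebr. Geom. Topol. 11 (2011), 1701--1707.

\bibitem{Imbert} M. Imbert, \emph{Sur l'isomorphisme du groupe de Richard Thompson avec le groupe de Ptol\'em\'ee}, in Geometric Galois actions 2, London Math. Soc. Lecture Note Ser. 243 (1997), 313--324.

\bibitem{KM} A. S. Kechris and B. D. Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Math. 1852, Springer, 2004.

\bibitem{Lodha} Y. Lodha, \emph{A finitely presented infinite simple group of homeomorphisms of the circle}, J. London Math. Soc. 100 (2019), 1034--1064; arXiv:1710.06220.

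\bibitem{LodhaF} Y. Lodha, \emph{A nonamenable type $F_\infty$ group of piecewise projective homeomorphisms}, J. Topol. 13 (2020), 1767--1838.

\bibitem{LodhaMoore} Y. Lodha and J. T. Moore, \emph{A nonamenable finitely presented group of piecewise projective homeomorphisms}, Groups Geom. Dyn. 10 (2016), 177--200.

\bibitem{LZ} Y. Lodha and M. C. B. Zaremsky, \emph{The BNSR-invariants of the Lodha--Moore groups, and an exotic simple group of type $F_\infty$}, Math. Proc. Cambridge Philos. Soc. 174 (2023), 25--48.

\bibitem{Monod} N. Monod, \emph{Some comments on piecewise-projective groups of the line}, Groups Geom. Dyn. 19 (2025), 459--476.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
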